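\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{center}
{\Large\bf Quasi-stationarity of continuous-state branching\\[3pt] processes with competition via monotonicity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent\textit{Abstract:} We give a short, self-contained proof of a theorem of Li, Wang and Zhou (Stochastic Process. Appl., 2024): a continuous-state branching process with sufficiently strong competition has exactly one quasi-stationary distribution, and the conditioned process converges to it exponentially fast from every initial law. The proof rests on the order of the solutions with respect to their starting points, four applications of It\^o's formula and an elementary contraction. It needs no Feller property, no topological irreducibility, no spectral theory and no general criterion for quasi-stationarity.

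\medskip
\noindent\textit{Key words:} continuous-state branching process; competition; monotonicity; minorization; quasi-stationary distribution.

\smallskip
\noindent\textit{MSC (2020) Subject Classification:} 60J80, 60J25, 60H10
\end{quote}

\section{Introduction}

\subsection{Background and main result}

The purpose of this paper is to simplify the proof of the main theorem of Li, Wang and Zhou \cite{LWZ}, which describes a population with competition conditioned on long survival. Let $(Y_t)_{t\ge0}$ be a Markov process on $[0,\infty)$ that is absorbed at time $\tau:=\inf\{t\ge0:Y_t=0\}$, and put $E=(0,\infty)$. A probability measure $\pi$ on $E$ is a \textit{quasi-stationary distribution} (QSD) if $\PP_\pi(Y_t\in\cdot\mid\tau>t)=\pi$ for every $t\ge0$. The survey \cite{MV} explains the role of this notion in population dynamics.

In our model, reproduction is governed by a branching mechanism
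\[
\Psi(q)=bq+cq^2+\int_0^\infty\big(\e^{-qz}-1+qz\I_{\{z\le1\}}\big)\mu(\dd z),\qquad q\ge0,
\]
with $b\in\mathbb R$, $c\ge0$ and $\int_0^\infty(1\wedge z^2)\mu(\dd z)<\infty$. Competition is governed by a continuous non-decreasing function $g$ on $[0,\infty)$ with $g(0)=0$. The \textit{continuous-state branching process with competition} of Berestycki et al.\ \cite{BFF} solves
\begin{equation}\label{sde}
\begin{split}
Y_t=Y_0&-\int_0^t[bY_s+g(Y_s)]\,\dd s+\sqrt{2c}\int_0^t\!\int_0^{Y_{s-}}W(\dd s,\dd u)\\
&+\int_0^t\!\int_0^1\!\int_0^{Y_{s-}}z\,\tilde M(\dd s,\dd z,\dd u)
+\int_0^t\!\int_1^\infty\!\!\int_0^{Y_{s-}}z\,M(\dd s,\dd z,\dd u).
\end{split}
\end{equation}
Here $W$ is a white noise with intensity $\dd s\,\dd u$, $M$ is an independent Poisson random measure with intensity $\dd s\,\mu(\dd z)\,\dd u$, and $\tilde M$ is $M$ minus its intensity. We keep the standing assumption of \cite{LWZ} that \eqref{sde} has a pathwise unique, non-explosive strong solution. This solution is strong Markov and is absorbed at $0$. A quadratic $g$ gives the logistic branching process of Lambert \cite{Lam05}.

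For $g\equiv0$, Lambert \cite{Lam07} found infinitely many QSDs in the subcritical case with extinction in finite time. With competition and without jumps, existence and uniqueness were obtained by Cattiaux et al.\ \cite{Cat}. Jumps were treated in \cite{LWZ} by means of a spectral criterion of Guillin et al.\ \cite{GNW}. That route requires three Feller-type properties, a Lyapunov condition and irreducibility. Their verification involves a localized refined basic coupling, the Lamperti transform and a support theorem for L\'evy processes.

Two later works are closely related. Li, Zheng and Zhou \cite{LZZ} prove the strong Feller property and irreducibility for nonlinear branching processes by localized coupling and time change, and then also appeal to \cite{GNW}. They assume locally Lipschitz coefficients and a finite mean for the large jumps. Yamato \cite{Yam} obtains exponential convergence for processes without negative jumps from scale functions and spectral theory, with the strong Feller property as a hypothesis. The proof below avoids these properties altogether.

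As in \cite{LWZ}, one of the following two conditions will be in force.

\begin{condition}[Grey's condition]\label{grey}
For some $q_0>0$, the function $\Psi$ is positive on $(q_0,\infty)$ and $\int_{q_0}^\infty\dd q/\Psi(q)<\infty$.
\end{condition}

\begin{condition}\label{neveu}
We have $c=0$ and, for some $\theta\in(0,1)$ and $c_1>0$,
\[
\liminf_{x\to0}x^{-\theta}g(x)>0,\qquad \mu(\dd z)\ge c_1z^{-2}\I_{\{0<z\le1\}}\,\dd z.
\]
\end{condition}

For probability measures on $E$, write $\|\nu-\nu'\|=\sup_A|\nu(A)-\nu'(A)|$, where $A$ runs over the Borel sets. The next statement is the main theorem of \cite{LWZ}, with the dependence on the initial law made explicit.

\begin{theorem}\label{main}
Assume Condition \ref{grey} or Condition \ref{neveu}, and assume that $\mu(\dd z)\le c_0z^{-1-\alpha}\,\dd z$ on $(1,\infty)$ for some $c_0>0$ and $\alpha\in(0,2)$. Let $\varphi\in C^1[0,\infty)$ be increasing and strictly positive, with $\int_1^\infty\dd r/(r\varphi(r))<\infty$. Suppose that
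\begin{equation}\label{growth}
\lim_{x\to\infty}\frac{g(x)}{g_0(x)}=\infty,\qquad\text{where}\quad
g_0(x):=\begin{cases}
x\varphi(x),&\alpha\in(1,2),\\
x\varphi(x)\log x,&\alpha=1,\\
x^{2-\alpha},&\alpha\in(0,1).
\end{cases}
\end{equation}
Then the solution of \eqref{sde} has a unique QSD $\pi$. Furthermore, there are constants $C,\lambda>0$ such that, for every probability measure $\nu$ on $E$ and every $t\ge0$,
\begin{equation}\label{rate}
\big\|\PP_\nu(Y_t\in\cdot\mid\tau>t)-\pi\big\|\le\frac{C\,\e^{-\lambda t}}{\PP_\nu(Y_1\ge1\mid\tau>1)},
\end{equation}
and the denominator is strictly positive.
\end{theorem}

\begin{remark}
The lower bound on $\mu$ in Condition \ref{neveu} is used only in the weaker form $\mu(\dd z)\ge c_1\,\dd z$ on $(0,1]$. Hence the theorem also holds under this weaker bound, which allows paths of finite variation.
\end{remark}

\subsection{Strategy of the approach}

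Let $P_t^0(x,A)=\PP_x(Y_t\in A)$, for $x\in E$ and Borel $A\subset E$, be the killed transition kernel, and set $Q=P_1^0$. We work with the following properties.

\medskip
\noindent\textbf{(H1) (Monotonicity)} If $f\ge0$ is bounded and non-decreasing on $E$, then so is $P_t^0f$ for every $t\ge0$.

\smallskip
\noindent\textbf{(H2) (Upward accessibility)} $Q(x,[y,\infty))>0$ for all $x,y\in E$.

\smallskip
\noindent\textbf{(H3) (Coming down from infinity)} $\sup_{x\in E}Q(x,[R,\infty))\to0$ as $R\to\infty$.

\smallskip
\noindent\textbf{(H4) (Extinction near zero)} $Q(x,E)\to0$ as $x\to0$.

\smallskip
\noindent\textbf{(H5) (Minorization)} There is a measure $m$ on $E$ with $m[1,\infty)>0$ such that $Q^4(x,\cdot)\ge m$ for all $x\ge1$.

\begin{proposition}\label{verify}
Under the assumptions of Theorem \ref{main}, properties {\rm(H1)--(H5)} hold.
\end{proposition}

\begin{proposition}\label{contract}
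If {\rm(H1)--(H5)} hold, then there is a unique QSD $\pi$, and it satisfies \eqref{rate}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Combine the two propositions. The denominator in \eqref{rate} is positive by (H2).
\end{proof}

Two observations make the argument short. First, by monotonicity, $Q(x,[y,\infty))$ has a limit as $x\to\infty$. It follows that \textit{some} short interval is charged uniformly from all high starting points. We never need to know which one, so (H5) does not require steering the process into a prescribed set. Second, monotonicity turns (H2)--(H4) into two copies of one linear recursion. One copy keeps the conditioned law away from $0$, and the other compares survival probabilities. A Doeblin-type splitting then gives the result.

Several ingredients come from earlier work. The test function in Subsection \ref{s:inf} and the estimate in Lemma \ref{coal} are taken from \cite{LWZ}, and the test function in Subsection \ref{s:zero} is a variant of one used there. Combining a minorization with a comparison of survival probabilities is the method of Champagnat and Villemonais \cite{CV16}. Ratios such as $r(\nu)$ in Subsection \ref{s:conv} appear in \cite{BCGM,CV23}. A splitting that depends on both the initial law and the time horizon was used by Velleret \cite{Vel}. Proposition \ref{contract} is thus a monotone variant of those criteria. Stochastic order was applied to Yaglom limits of countable chains by Ferrari and Rolla \cite{FR}. The moving barrier in Subsection \ref{s:up} is a classical device from parabolic maximum principles.

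None of these results is invoked below. The tools we take for granted are It\^o's formula, the strong Markov property and the compensation formula for Poisson random measures.

\section{Proof}

Subsections \ref{s:mono}--\ref{s:minor} establish (H1)--(H5) in turn, and so prove Proposition \ref{verify}. Subsection \ref{s:conv} proves Proposition \ref{contract}.

The generator associated with \eqref{sde} is
\begin{align*}
Lf(u)={}&-[bu+g(u)]f'(u)+cuf''(u)\\
&+u\int_0^\infty\big[f(u+z)-f(u)-zf'(u)\I_{\{z\le1\}}\big]\mu(\dd z).
\end{align*}
Let $F\in C^{1,2}([0,1]\times[0,\infty))$ be bounded. Then $(\partial_s+L)F$ is locally bounded, and It\^o's formula gives
\begin{equation}\label{dynkin}
\EE_xF(T,Y_T)=F(0,x)+\EE_x\int_0^T(\partial_s+L)F(s,Y_s)\,\dd s
\end{equation}
for every stopping time $T\le1$ before which $Y$ stays below a constant. If $(\partial_s+L)F$ is bounded from below, then \eqref{dynkin} also holds for $T=1$. To see this, take $T=1\wedge\inf\{s:Y_s\ge n\}$ and let $n\to\infty$, using non-explosion and monotone convergence.

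\subsection{Monotonicity}\label{s:mono}

Let $Y^x$ be the solution of \eqref{sde} started at $x$, with the same $W$ and $M$ for all $x$. Property (H1) follows from the standard comparison principle
\begin{equation}\label{order}
\PP(Y^x_t\ge Y^y_t\text{ for all }t\ge0)=1,\qquad x\ge y\ge0,
\end{equation}
once $f$ is extended by $f(0)=0$. We recall the proof of \eqref{order}. Let $x>y$, $Z=Y^x-Y^y$ and $T=\inf\{t:Z_t\le0\}$. By \eqref{sde}, $Z$ cannot jump downwards at a time $t$ with $Z_{t-}\ge0$. Hence $Z_T=0$ on $\{T<\infty\}$. The process that follows $Y^x$ before $T$ and $Y^y$ from $T$ on therefore solves \eqref{sde} with initial value $x$. By pathwise uniqueness, $Z=0$ from $T$ on. \qed

\subsection{Upward accessibility}\label{s:up}

The constant $\sigma:=c+\frac12\int_{(0,1]}z^2\mu(\dd z)$ is positive. This is clear under Condition \ref{neveu}. It also holds under Condition \ref{grey}, because $\sigma=0$ would give $\Psi(q)\le bq$.

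Fix $x,y>0$. Choose a non-decreasing $f\in C^2(\mathbb R)$ that equals $(w\vee0)^3$ for $w\le2$ and is constant on $[3,\infty)$. For $s\in[0,1]$ and $u\ge0$, put
\[
w=u-x/2-ys,\qquad F(s,u)=f(w),\qquad D=(\partial_s+L)F(s,u).
\]
Explicitly,
\begin{align*}
D={}&-[y+bu+g(u)]f'(w)+cuf''(w)\\
&+u\int_0^\infty\big[f(w+z)-f(w)-zf'(w)\I_{\{z\le1\}}\big]\mu(\dd z).
\end{align*}
We claim that $D\ge-\kappa f(w)$ for some constant $\kappa>0$.

If $w\notin(0,3)$, then $f'(w)=f''(w)=0$, so $D\ge0$. If $w\in(0,3)$, then $x/2\le u\le x/2+y+3$, so $|D|$ and $|y+bu+g(u)|$ are at most some constant $B$. This settles the case $w\in[1,3)$, where $f(w)\ge1$. For $w\in(0,1)$, the integrand is at least $3wz^2$ when $z\le1$ and is non-negative when $z>1$. Therefore
\[
D\ge-3Bw^2+3\sigma xw\ge-\frac{3B^2}{4\sigma x}\,w^3,
\]
which proves the claim.

Applying \eqref{dynkin} to $\e^{\kappa s}F(s,u)$ with $T=1$, we get
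\[
\EE_xf(Y_1-x/2-y)\ge\e^{-\kappa}f(x/2)>0.
\]
Thus $\PP_x(Y_1>y)>0$, and (H2) holds. \qed

\subsection{Coming down from infinity}\label{s:inf}

Take $V\in C^2[0,\infty)$ with $V(u)=\int_u^\infty\dd r/g_0(r)$ for $u\ge2$. This function is bounded, and on $[2,\infty)$ it is positive and convex. For $u\ge2$, the diffusion term and the jumps $z\le1$ thus contribute non-negatively to $LV(u)$. We bound $V(u+z)-V(u)$ from below by $-z/g_0(u)$ for $1<z\le u$, and by $-V(u)$ for $z>u$. This gives
\[
LV(u)\ge\frac{g(u)}{g_0(u)}-\frac{u}{g_0(u)}\Big(|b|+c_0\int_1^uz^{-\alpha}\,\dd z\Big)-\frac{c_0}{\alpha}\,u^{1-\alpha}V(u).
\]
In the three cases of \eqref{growth}, the integral is $O(1)$, $O(\log u)$ and $O(u^{1-\alpha})$ respectively, so the second term is bounded. The third term is bounded too, since $V(u)=u^{\alpha-1}/(1-\alpha)$ when $\alpha<1$. Hence $LV(u)\to\infty$ as $u\to\infty$.

Choose $B$ with $LV+B\ge1$ on $[0,\infty)$, and let $\ell(R)=\inf_{u\ge R}(LV(u)+B)$. By \eqref{dynkin},
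\[
\ell(R)\int_0^1\PP_x(Y_s\ge R)\,\dd s\le B+2\|V\|_\infty,\qquad x,R>0.
\]
Set $G_s(R)=\sup_x\PP_x(Y_s\ge R)$. By (H1), this supremum is an increasing limit as $x\to\infty$. By the Markov property at time $1-s$, we have $G_1(R)\le G_s(R)$ for $s\le1$. Monotone convergence now yields
\[
G_1(R)\le\int_0^1G_s(R)\,\dd s\le\frac{B+2\|V\|_\infty}{\ell(R)}.
\]
Since $\ell(R)\to\infty$, (H3) follows. \qed

\subsection{Extinction near zero}\label{s:zero}

Under Condition \ref{grey}, (H4) follows from the case $y=0$ of the next lemma.

\begin{lemma}\label{coal}
Assume Condition \ref{grey}. There is $\bar v\in(0,\infty)$ such that
\[
\PP(Y_1^x\ne Y_1^y)\le\bar v\,(x-y),\qquad x\ge y\ge0.
\]
\end{lemma}

\begin{proof}
Choose $\bar v>q_0$ with $\int_{\bar v}^\infty\dd q/\Psi(q)\le1$. For $q>\bar v$, let $v$ solve $v_t'=-\Psi(v_t)$ with $v_0=q$. The solution stays in $(0,q]$, because $\Psi(q)>0$ and, by convexity, $\Psi(p)\le p\Psi(q)/q$ for $p\le q$. It reaches $\bar v$ by time $1$ and cannot exceed $\bar v$ afterwards. Hence $v_1\le\bar v$.

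Let $Z=Y^x-Y^y\ge0$. The noise terms of $Z$ are integrals over $u\in(Y^y_{s-},Y^x_{s-}]$, an interval of length $Z_{s-}$. By It\^o's formula, the bounded process $H_s=\exp(-v_{1-s}Z_s)$, $0\le s\le1$, has drift
\[
H_s\Big\{Z_s\big[v'_{1-s}+\Psi(v_{1-s})\big]+v_{1-s}\big[g(Y_s^x)-g(Y_s^y)\big]\Big\}\ge0.
\]
So $H$ is a submartingale, and $\EE\,\e^{-qZ_1}\ge\e^{-v_1(x-y)}\ge1-\bar v(x-y)$. Now let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of {\rm(H4)} under Condition \ref{neveu}]
Let $U$ be a bounded non-decreasing function on $[0,\infty)$ that is $C^2$ on $E$ and equals $u^{1-\theta}$ on $[0,2]$. By concavity on $[0,2]$,
\[
LU(u)\le-(1-\theta)[bu+g(u)]u^{-\theta}+u\,\mu(1,\infty)\|U\|_\infty,\qquad0<u<1.
\]
Hence there are $\delta\in(0,1)$ and $\kappa\in(0,U(\delta)]$ such that $LU\le-\kappa$ on $(0,\delta)$.

For $0<\varepsilon<x<\delta$, let $T=1\wedge\inf\{s:Y_s\notin(\varepsilon,\delta)\}$. As there are no negative jumps, $Y\ge\varepsilon$ on $[0,T]$. We may therefore apply \eqref{dynkin} after smoothing $U$ near $0$, and obtain
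\[
\EE_x[U(Y_T)+\kappa T]\le U(x).
\]
On the event $\{\inf_{s\le1}Y_s>\varepsilon\}$, either $T=1$ or $Y_T\ge\delta$. So this event has probability at most $U(x)/\kappa$. As $\varepsilon\downarrow0$, it increases to $\{\tau>1\}$, because \eqref{sde} allows no jump at a time $s$ with $Y_{s-}=0$. Thus $Q(x,E)\le x^{1-\theta}/\kappa$ for $x<\delta$.
\end{proof}

\subsection{Minorization}\label{s:minor}

From now on we write $\rho:=Q(1,[1,\infty))$, which is positive by (H2). We first treat starting points in a short interval.

\begin{lemma}\label{small}
There is $\eta>0$ such that, for each $y\ge1$, some non-zero measure $m_y$ on $E$ satisfies $Q(x,\cdot)\ge m_y$ for all $x\in[y,y+\eta]$.
\end{lemma}

\begin{proof}
Under Condition \ref{grey}, take $\eta=\rho/(2\bar v)$ and
\[
m_y(A)=\PP\big(Y_1^y\in A,\ Y_1^{y+\eta}=Y_1^y\big).
\]
By \eqref{order}, $Y_1^x$ lies between $Y_1^y$ and $Y_1^{y+\eta}$, so $Q(x,\cdot)\ge m_y$. By (H1) and Lemma \ref{coal}, $m_y(E)\ge\rho-\bar v\eta>0$.

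Under Condition \ref{neveu} we use a single jump. Take
\[
\eta=\tfrac14,\qquad J=(y-\tfrac14,\,y+\tfrac12),\qquad J'=(y+\tfrac12,\,y+\tfrac34).
\]
Let $p(s)$ be the probability that both $Y^y$ and $Y^{y+\eta}$ stay in $J$ during $[0,s]$. By right-continuity, $p(s)\to1$ as $s\to0$. By \eqref{order}, the exit time $\zeta$ from $J$ satisfies $\PP_x(\zeta\ge s)\ge p(s)$ for all $x\in[y,y+\eta]$.

A jump into $J'$ during $[0,\zeta]$ can occur only at time $\zeta$. The strong Markov property at $\zeta$ and the compensation formula give, in the manner of Ikeda and Watanabe \cite{IW},
\begin{align*}
Q(x,A)&\ge\EE_x\int_0^{\zeta\wedge1}Y_s\,\dd s\int_0^\infty\I_{J'}(Y_s+z)P^0_{1-s}(Y_s+z,A)\,\mu(\dd z)\\
&\ge\frac{3c_1}{4}\int_0^1p(s)\,\dd s\int_{J'}P^0_{1-s}(w,A)\,\dd w=:m_y(A).
\end{align*}
The second inequality holds because $\mu(\dd z)\ge c_1\,\dd z$ on $(0,1]$, and because $u\ge3/4$ and $0<w-u<1$ whenever $u\in J$ and $w\in J'$. Finally, $m_y(E)>0$, since $P^0_{1-s}(w,E)\ge Q(w,E)\ge\rho$ for $w\in J'$.
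\end{proof}

\begin{proof}[Proof of {\rm(H5)}]
Recall that $G_1(y)=\lim_{x\to\infty}Q(x,[y,\infty))$. We have $G_1(1)\ge\rho$, whereas $G_1(1+k\eta)\to0$ as $k\to\infty$ by (H3). So $G_1(y)>G_1(y+\eta)$ for some $y\ge1$. Consequently, there are $x_0,\varepsilon>0$ such that
\[
Q(x,[y,y+\eta])\ge\varepsilon,\qquad x\ge x_0.
\]
Start from $x\ge1$, and consider the paths that are in $[x_0,\infty)$ at time $1$ and in $[y,y+\eta]$ at time $2$. By (H1) and Lemma \ref{small},
\[
Q^4(x,\cdot)\ge\varepsilon\,Q(1,[x_0,\infty))\,m_yQ=:m.
\]
Property (H2) shows that $m[1,\infty)>0$.
\end{proof}

\subsection{Exponential convergence}\label{s:conv}

Let $h_t(x)=P_t^0(x,E)$ be the survival probability. It is non-decreasing in $x$ by (H1), non-increasing in $t$, and strictly positive by (H2). For a non-zero finite measure $\nu$ on $E$, define
\[
\Phi_t\nu=\frac{\nu P_t^0}{\nu(h_t)},\qquad r(\nu)=\frac{\nu(E)}{\nu[1,\infty)}\in[1,\infty].
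\]
Neither quantity changes when $\nu$ is multiplied by a positive constant, and $\Phi_s\Phi_t=\Phi_{s+t}$. For a probability measure $\nu$, the left-hand side of \eqref{rate} is $\|\Phi_t\nu-\pi\|$, and the denominator on the right is $1/r(\nu Q)$.

\begin{lemma}\label{recursion}
There is $K\ge1$ such that, for all $\nu$ as above and all integers $n\ge0$,
\[
r(\nu Q)\le\tfrac14r(\nu)+K,\qquad\|h_n\|_\infty\le2Kh_n(1).
\]
\end{lemma}

\begin{proof}
By (H3) and (H4), we can choose $0<a<1<R$ with $Q(a,E)\le\rho/4$ and $\sup_xQ(x,[R,\infty))\le\rho/4$. Put $K=1/Q(a,[R,\infty))$, which is finite by (H2). Then (H1) gives
\begin{align*}
\nu Q(E)&\le\tfrac\rho4\,\nu(E)+\nu[a,\infty),&
\nu Q[1,\infty)&\ge\max\big\{\rho\,\nu[1,\infty),\ \nu[a,\infty)/K\big\},\\
\|h_{n+1}\|_\infty&\le\tfrac\rho4\,\|h_n\|_\infty+h_n(R),&
h_{n+1}(1)&\ge\max\big\{\rho\,h_n(1),\ h_n(R)/K\big\}.
\end{align*}
Dividing the two inequalities in the first line gives the first assertion. In the same way, the second line shows that $s_n=\|h_n\|_\infty/h_n(1)$ satisfies $s_{n+1}\le s_n/4+K$. As $s_0=1$, we get $s_n\le2K$ for all $n$.
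\end{proof}

Let $\cC=\{\nu:r(\nu)\le4K\}$. This set contains $\delta_1$, and Lemma \ref{recursion} shows that
\begin{equation}\label{inside}
r(\nu Q^j)\le2K,\qquad\nu\in\cC,\ j\ge1.
\end{equation}
The gap between $2K$ and $4K$ lets us subtract a multiple of $m$ without leaving $\cC$. Put $\gamma=m[1,\infty)/(16K^2)\in(0,1/16]$, and define $\lambda>0$ by $\e^{-4\lambda}=1-\gamma$.

\begin{lemma}\label{diameter}
For every integer $n\ge0$, the diameter $d_n$ of $\Phi_n(\cC)$ with respect to $\|\cdot\|$ is at most $2\e^{-\lambda n}$.
\end{lemma}

\begin{proof}
Fix $n$ and $\nu\in\cC$, and set
\[
\beta=\gamma\,\frac{\nu Q^4(h_n)}{m(h_n)},\qquad\nu'=\nu Q^4-\beta m.
\]
By Lemma \ref{recursion} and (H1),
\[
\nu Q^4(h_n)\le\nu(E)\|h_n\|_\infty\le8K^2\,\nu[1,\infty)\,h_n(1),\qquad m(h_n)\ge m[1,\infty)\,h_n(1).
\]
Hence $\beta\le\frac12\nu[1,\infty)$, and (H5) gives $\beta m\le\frac12\nu Q^4$. Thus $\frac12\nu Q^4\le\nu'\le\nu Q^4$. It follows that $r(\nu')\le2r(\nu Q^4)$, so $\nu'\in\cC$ by \eqref{inside}. Since $\nu'(h_n)=(1-\gamma)\,\nu Q^4(h_n)$, we obtain
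\[
\Phi_{n+4}\nu=\frac{\beta\,mQ^n+\nu'Q^n}{\nu Q^4(h_n)}=\gamma\,\Phi_nm+(1-\gamma)\,\Phi_n\nu'.
\]
The term $\gamma\,\Phi_nm$ does not depend on $\nu$. Therefore $d_{n+4}\le(1-\gamma)d_n$, and so $d_n\le(1-\gamma)^{\lfloor n/4\rfloor}\le2\e^{-\lambda n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{contract}]
By \eqref{inside}, the sets $\Phi_n(\cC)$ decrease with $n$. The space of probability measures on $E$ is complete under $\|\cdot\|$. Hence Lemma \ref{diameter} provides a probability measure $\pi$ with $\|\Phi_n\nu-\pi\|\le2\e^{-\lambda n}$ for all $\nu\in\cC$ and $n\ge0$.

Now let $\nu$ be any probability measure on $E$. By (H2), $r(\nu Q)<\infty$. For $j=1+\lceil\log_4r(\nu Q)\rceil$, Lemma \ref{recursion} gives $r(\nu Q^j)\le1+4K/3$, so $\nu Q^j\in\cC$. As $\e^{\lambda j}\le4^j\le16\,r(\nu Q)$, we conclude that
\begin{equation}\label{integer}
\|\Phi_n\nu-\pi\|\le2\e^{-\lambda(n-j)}\le32\,r(\nu Q)\,\e^{-\lambda n},\qquad n\ge0.
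\end{equation}
For $n<j$, the first inequality holds because its left-hand side is at most $1$.

It remains to pass to continuous time. For $s\in[0,1]$, a probability measure $\xi$ on $E$ and a Borel set $A\subset E$,
\[
\Phi_s\xi(A)-\Phi_s\pi(A)=\frac{(\xi-\pi)(P_s^0\I_A)-\Phi_s\xi(A)\,(\xi-\pi)(h_s)}{\pi(h_s)}.
\]
The functions $P_s^0\I_A$ and $h_s$ take values in $[0,1]$, and $h_s\ge h_1$. Hence
\begin{equation}\label{lip}
\|\Phi_s\xi-\Phi_s\pi\|\le\frac{2}{\pi(h_1)}\,\|\xi-\pi\|.
\end{equation}
By \eqref{integer} and \eqref{lip},
\[
\Phi_s\pi=\lim_{n\to\infty}\Phi_s(\Phi_n\pi)=\lim_{n\to\infty}\Phi_n(\Phi_s\pi)=\pi,\qquad s\in[0,1].
\]
The semigroup property extends this to all $s\ge0$, so $\pi$ is a QSD. Any QSD $\nu$ satisfies $\nu=\Phi_n\nu\to\pi$, which proves uniqueness. Finally, write $t=n+s$ with $n=\lfloor t\rfloor$, and apply \eqref{lip} to $\xi=\Phi_n\nu$. Together with \eqref{integer}, this gives \eqref{rate} with $C=64\,\e^{\lambda}/\pi(h_1)$.
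\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BCGM} Bansaye, V., Cloez, B., Gabriel, P. and Marguet, A. (2022): A non-conservative Harris ergodic theorem. \textit{J. Lond. Math. Soc.} \textbf{106}, 2459--2510.

\bibitem{BFF} Berestycki, J., Fittipaldi, M.C. and Fontbona, J. (2018): Ray--Knight representation of flows of branching processes with competition by pruning of L\'evy trees. \textit{Probab. Theory Relat. Fields} \textbf{172}, 725--788.

\bibitem{Cat} Cattiaux, P., Collet, P., Lambert, A., Mart\'inez, S., M\'el\'eard, S. and San Mart\'in, J. (2009): Quasi-stationary distributions and diffusion models in population dynamics. \textit{Ann. Probab.} \textbf{37}, 1926--1969.

\bibitem{CV16} Champagnat, N. and Villemonais, D. (2016): Exponential convergence to quasi-stationary distribution and $Q$-process. \textit{Probab. Theory Relat. Fields} \textbf{164}, 243--283.

\bibitem{CV23} Champagnat, N. and Villemonais, D. (2023): General criteria for the study of quasi-stationarity. \textit{Electron. J. Probab.} \textbf{28}; arXiv:1712.08092.

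\bibitem{FR} Ferrari, P.A. and Rolla, L.T. (2015): Yaglom limit via Holley inequality. \textit{Braz. J. Probab. Stat.} \textbf{29}, 413--426.

\bibitem{GNW} Guillin, A., Nectoux, B. and Wu, L. (2024): Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems. \textit{J. Eur. Math. Soc.} \textbf{26}.

\bibitem{IW} Ikeda, N. and Watanabe, S. (1962): On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes. \textit{J. Math. Kyoto Univ.} \textbf{2}, 79--95.

\bibitem{Lam05} Lambert, A. (2005): The branching process with logistic growth. \textit{Ann. Appl. Probab.} \textbf{15}, 1506--1535.

\bibitem{Lam07} Lambert, A. (2007): Quasi-stationary distributions and the continuous-state branching process conditioned to be never extinct. \textit{Electron. J. Probab.} \textbf{12}, 420--446.

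\bibitem{LWZ} Li, P.-S., Wang, J. and Zhou, X. (2024): Quasi-stationary distribution for continuous-state branching processes with competition. \textit{Stochastic Process. Appl.} \textbf{177}, 104457; arXiv:2308.12493.

\bibitem{LZZ} Li, P.-S., Zheng, X. and Zhou, X. (2026): A pathwise approach to the strong Feller property and irreducibility of nonlinear branching processes. arXiv:2606.24821.

\bibitem{MV} M\'el\'eard, S. and Villemonais, D. (2012): Quasi-stationary distributions and population processes. \textit{Probab. Surv.} \textbf{9}, 340--410.

\bibitem{Vel} Velleret, A. (2022): Unique quasi-stationary distribution, with a possibly stabilizing extinction. \textit{Stochastic Process. Appl.} \textbf{148}, 98--138.

\bibitem{Yam} Yamato, K. (2024): Entrance boundary for standard processes with no negative jumps and its application to exponential convergence to the Yaglom limit. arXiv:2410.15447.

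\end{thebibliography}

\end{document}
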